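\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[A short proof of the optimal convergence rate]
{A Short Proof of the Optimal Convergence Rate for Periodic Homogenization of Convex Hamilton--Jacobi Equations in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's $O(\e)$ convergence rate for periodic homogenization of convex Hamilton--Jacobi equations on $L^2([0,1]^d;\R^d)$ with initial data that are functions of the mean. Earlier proofs, in finite and infinite dimensions, cut a minimizing curve and glue the pieces in order to estimate an action metric. We keep the cut, and dispense with both the gluing and the metric. By dynamic programming and the Lipschitz bound on the solution, any $k$ curves can serve together as a competitor in the control formula, without being joined, at a cost $O(k\e)$. This gives $\|u^{2\e}-u^\e\|_{L^\infty}\le C\e$, and the theorem follows by summing a geometric series.
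\end{abstract}

\maketitle

\section{Introduction}

Periodic homogenization of Hamilton--Jacobi equations in $\R^d$ goes back to Lions, Papanicolaou, and Varadhan \cite{LPV} and to Evans \cite{Evans}. Capuzzo-Dolcetta and Ishii \cite{CDI} proved the rate $O(\e^{1/3})$. For convex Hamiltonians, Mitake, Tran, and Yu \cite{MTY} obtained a one-sided $O(\e)$ bound, and Cooperman \cite{Cooperman} a two-sided bound with a logarithmic loss. Tran and Yu \cite{TY} reached the optimal rate $O(\e)$ by adapting Burago's argument for periodic metrics \cite{Burago}.

In infinite dimensions, Park \cite{Park1} proved homogenization with rate $O(\e^{1/3})$ for a continuum of indistinguishable particles. Ding, Ekren, Han, and Zitridis \cite{DEHZ} obtained the rate $O(\e)$ for a class of convex equations on the Wasserstein space, using the estimate of \cite{TY} for individual particles. Park \cite{Park2} then proved the rate $O(\e)$ for all convex Hamiltonians in the setting of \cite{Park1}. This is the theorem that we reprove.

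The proofs in \cite{TY,Park2} study the least action between prescribed endpoints, or endpoints with prescribed means. After a curve has been cut, its pieces must be reassembled into an admissible curve. This requires connectors, an energy estimate to find a stretch that can be sped up to make time for them, and a correction of the final endpoint. One then constructs the homogenized metric, identifies it with the effective Lagrangian, and returns to the solutions through the Hopf--Lax formula.

All of these steps can be omitted if one compares the solutions $u^\e$ and $u^{2\e}$ directly. The reason is that $u^\e$ is Lipschitz in space, uniformly in $\e$, so a jump of length $O(\e)$ costs $O(\e)$ and takes no time. Lemma~\ref{lem:pieces} makes this precise, and each side of the comparison then takes a few lines.

The doubling and halving scheme and the cutting lemma are due to Burago \cite{Burago}. Time is included among the halved quantities as in \cite{Cooperman,TY}, and the idea of cutting through the mean is Park's \cite{Park2}. Lipschitz bounds for the metric and its minimizers are used to absorb bounded errors in \cite{Cooperman}. Our contribution is to run the scheme on the solutions by means of Lemma~\ref{lem:pieces}.

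\subsection{Setting and Motivation}
Let $I=[0,1]^d$, with Lebesgue measure, be the set of particle labels. Put
\[
V:=L^2(I;\R^d),\qquad \Lambda:=L^2(I;\Z^d),\qquad \mm(x):=\int_I x(i)\,di.
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $V$, and $q\chi_I$ for the constant function with value $q\in\R^d$. Let $\mathcal G$ be the group of measure-preserving Borel automorphisms of $I$. For $\e>0$, consider
\[
(\mathrm{CP})_\e\qquad
\begin{cases}
u^\e_t+H(x/\e,Du^\e)=0&\text{in }V\times(0,\infty),\\
u^\e(\cdot,0)=u_0&\text{on }V.
\end{cases}
\]
The hypotheses on $H:V\times V\to\R$ and $u_0$ are those of \cite{Park2}. The first two say that the particles live on the torus and cannot be told apart.
\begin{itemize}
\item[(H1)] $H(x+z,p)=H(x,p)$ for $z\in\Lambda$.
\item[(H2)] $H(x\circ g,p\circ g)=H(x,p)$ for $g\in\mathcal G$.
\item[(H3)] $|H(x,p)-H(y,p)|\le\kappa(1+\|p\|)\|x-y\|$ for some $\kappa>0$, and $H(x,\cdot)$ is Lipschitz on each ball, uniformly in $x$.
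\item[(H4)] $\inf_{x\in V}H(x,p)\to+\infty$ as $\|p\|\to\infty$.
\item[(H5)] $H(x,\cdot)$ is convex for each $x$.
\item[(I1)] $u_0=\widetilde u_0\circ\mm$, where $\widetilde u_0(q):=u_0(q\chi_I)$.
\item[(I2)] $u_0\in C^1_b(V)$.
\end{itemize}

We use the two background facts that define the objects in the theorem. Both hold for every Hamiltonian satisfying (H1)--(H4).

\smallskip
\noindent\emph{Well-posedness} (\cite{CL}; see \cite[Proposition~2.1]{Park1}). For bounded uniformly continuous initial data, $(\mathrm{CP})_\e$ has a unique viscosity solution that is bounded and uniformly continuous on each $V\times[0,T]$. Two such solutions differ by at most the uniform distance between their initial data.

\smallskip
\noindent\emph{The effective Hamiltonian} (\cite[Theorem~1.1 and Proposition~3.2]{Park1}). For $p\in\R^d$, there is exactly one constant $\overline H(p)$ for which
\begin{equation}\label{eq:cell}
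H(y,p\chi_I+Dv_p)=\overline H(p)\qquad\text{in }V
\end{equation}
has a Lipschitz, $\Lambda$-periodic, $\mathcal G$-invariant viscosity solution $v_p$. The function $\overline H$ is continuous. Hence, by \cite{CL83}, the problem
\[
(\overline{\mathrm{CP}})\qquad
\begin{cases}
\widetilde u_t+\overline H(D\widetilde u)=0&\text{in }\R^d\times(0,\infty),\\
\widetilde u(\cdot,0)=\widetilde u_0&\text{on }\R^d
\end{cases}
\]
has a unique viscosity solution that is bounded and uniformly continuous on each $\R^d\times[0,T]$.

\smallskip
The only other result we quote is the Borsuk--Ulam theorem \cite{Borsuk}: every continuous odd map from the unit sphere of $\R^{n+1}$ to $\R^n$ has a zero.

\subsection{Main result}
The following is \cite[Theorem~1.1]{Park2}. The dimension $d$ is fixed throughout.

\begin{thm}\label{thm:main}
Under {\rm (H1)--(H5)} and {\rm (I1)--(I2)}, the viscosity solutions $u^\e$ of $(\mathrm{CP})_\e$ and $\widetilde u$ of $(\overline{\mathrm{CP}})$ satisfy
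\[
|u^\e(x,t)-\widetilde u(\mm(x),t)|\le C\e
\qquad\text{for all }x\in V,\ t\ge0,\ \e>0,
\]
where $C$ depends only on $H$ and $\|Du_0\|_{L^\infty(V)}$.
\end{thm}

Section~\ref{sec:2} explains the idea and proves the two standard tools, the control formula and the cutting lemma. Section~\ref{sec:3} contains the whole quantitative argument. Section~\ref{sec:4} identifies the limit, and can be skipped by a reader who accepts the qualitative convergence in \cite{Park1}. Section~\ref{sec:5} deduces the theorem and gives an example in which the error is computed exactly.

\section{Sketch of the proof and preliminaries}\label{sec:2}

In the fast variable, a competitor for $u^\e(x,t)$ lasts twice as long as a competitor for $u^{2\e}(x,t)$. To pass from scale $2\e$ to scale $\e$, we use one curve twice. To pass back, we divide one curve into two families of arcs with equal duration and equal mean displacement. In neither case do we join the arcs.

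\subsection{Reduction to a control problem}
Rounding each coordinate of $x(i)$ to a nearest integer shows that
\begin{equation}\label{eq:round}
\min_{z\in\Lambda}\|x-z\|\le\sqrt d/2\qquad\text{for every }x\in V.
\end{equation}
By (H1) and (H3), $H$ is therefore bounded on $V\times B$ for every ball $B$. Set
\[
K:=\|Du_0\|_{L^\infty(V)},\qquad C_0:=\sup_{x\in V,\ \|p\|\le K}|H(x,p)|.
\]
By (H4), there is $\nu>0$ such that $H(x,p)\ge H(x,0)+1$ whenever $\|p\|=1/\nu$. Convexity gives $H(x,p)\ge H(x,0)+\nu\|p\|$ for $\|p\|\ge1/\nu$. Hence $H(x,p)\ge\nu\|p\|-C_1$ on $V\times V$ for some $C_1>0$. Define
\[
R:=K+\frac{C_0+C_1}{\nu},\qquad
L(x,v):=\sup_{\|p\|\le R}\{\langle p,v\rangle-H(x,p)\},
\]
and let $N\ge\nu$ be a Lipschitz constant of every $H(x,\cdot)$ on $B(0,R+1)$. The function $L$ is Lipschitz on $V\times V$ and $\Lambda$-periodic in $x$, and
\begin{gather}
L(x,v)\ge K\|v\|-C_0\ \text{ for all }v,\qquad
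L(x,v)\le C_1\ \text{ for }\|v\|\le\nu,\label{eq:L}\\
H(x,p)=\max_{\|v\|\le N}\{\langle p,v\rangle-L(x,v)\}\quad\text{for }\|p\|\le R.\label{eq:dual}
\end{gather}
In \eqref{eq:dual}, the inequality $\ge$ holds by the definition of $L$. Equality is attained at any subgradient $v$ of the continuous convex function $H(x,\cdot)$ at $p$, and such a $v$ has norm at most $N$.

A \emph{path} is an $N$-Lipschitz curve $\gam:[a,b]\to V$, where $a\le b$. Its duration, displacement, and action are
\[
\tau(\gam):=b-a,\qquad \Delta(\gam):=\gam(b)-\gam(a),\qquad
A(\gam):=\int_a^bL(\gam,\dot\gam)\,ds.
\]
None of them changes when $\gam$ is translated by an element of $\Lambda$. Let $\Gamma^\e(x,t)$ be the set of paths of duration $t/\e$ that end at $x/\e$. For $f:V\to\R$ bounded on bounded sets, put
\[
S^\e_tf(x):=\inf_{\gam\in\Gamma^\e(x,t)}\bigl\{f(x-\e\Delta(\gam))+\e A(\gam)\bigr\}.
\]
Splitting and concatenating paths gives the dynamic programming principle $S^\e_{t+h}=S^\e_tS^\e_h$. Also, $S^\e_h$ commutes with the addition of constants, and
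\begin{equation}\label{eq:mono}
f_1\le f_2\ \text{ on }\overline B(x,Nh)
\quad\Longrightarrow\quad S^\e_hf_1(x)\le S^\e_hf_2(x).
\end{equation}

\begin{lem}\label{lem:control}
Let $f:V\to\R$ be $K$-Lipschitz. Then $w(x,t):=S^\e_tf(x)$ is $R$-Lipschitz in $x$, is $(C_0+C_1)$-Lipschitz in $t$, and solves $w_t+H(x/\e,Dw)=0$ in the viscosity sense. In particular, $u^\e(\cdot,t)=S^\e_tu_0$.
\end{lem}

\begin{proof}
Whenever $\|x-y\|\le\nu h$, we have
\[
w(x,t)-C_0h\le w(x,t+h)\le w(y,t)+C_1h.
\]
For the left inequality, note that $S^\e_hf\ge f-C_0h$ by \eqref{eq:L}, and apply $S^\e_t$. For the right one, use the straight path from $y/\e$ to $x/\e$ in $S^\e_h[w(\cdot,t)](x)$, together with \eqref{eq:L}. The choices $h=\|x-y\|/\nu$ and $y=x$ give the two Lipschitz bounds.

Let a test function $\phi$ touch $w$ from above at $(x,t)$, with $t>0$. Put $p:=D\phi(x,t)$ and $\alpha:=\phi_t(x,t)$, so that $\|p\|\le R$. As $h\downarrow0$, uniformly in $\gam\in\Gamma^\e(x,h)$,
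\begin{multline*}
\phi(x-\e\Delta(\gam),t-h)+\e A(\gam)\\
=w(x,t)-\alpha h+\e\int\bigl(L(x/\e,\dot\gam)-\langle p,\dot\gam\rangle\bigr)\,ds+o(h).
\end{multline*}
Taking the infimum over $\gam$ and using \eqref{eq:dual} and \eqref{eq:mono}, we get
\[
w(x,t)=S^\e_h[w(\cdot,t-h)](x)\le w(x,t)-h\bigl(\alpha+H(x/\e,p)\bigr)+o(h).
\]
Thus $\alpha+H(x/\e,p)\le0$. If $\phi$ touches from below, the last two inequalities are reversed. The final assertion follows from uniqueness.
\end{proof}

\subsection{The cutting lemma}
The next lemma is from \cite{Burago}; as noted in \cite{Cooperman}, it is a form of the Hobby--Rice theorem \cite{HR}. We include the proof, which is attributed in \cite{TY} to Burago and Perelman.

\begin{lem}\label{lem:cut}
For every continuous $\xi:[a,b]\to\R^n$, there are points $a=s_0\le\dots\le s_{n+1}=b$ and a partition of $\{1,\dots,n+1\}$ into sets $J_+$ and $J_-$ such that
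\[
\sum_{j\in J_+}\bigl(\xi(s_j)-\xi(s_{j-1})\bigr)
=\sum_{j\in J_-}\bigl(\xi(s_j)-\xi(s_{j-1})\bigr)
=\frac{\xi(b)-\xi(a)}2.
\]
\end{lem}

\begin{proof}
For a unit vector $\omega\in\R^{n+1}$, let $s_j:=a+(b-a)(\omega_1^2+\dots+\omega_j^2)$. The map $\omega\mapsto\sum_j\operatorname{sgn}(\omega_j)(\xi(s_j)-\xi(s_{j-1}))$ is odd. It is continuous because the $j$th increment tends to zero with $\omega_j$. By the Borsuk--Ulam theorem it vanishes at some $\omega$, and we take $J_+:=\{j:\omega_j\ge0\}$.
\end{proof}

\section{Doubling and halving}\label{sec:3}

Set $c:=R\sqrt d$. Both estimates of this section come from the following lemma, in which the paths may lie anywhere in $V$.

\begin{lem}[Paths need not be joined]\label{lem:pieces}
Let $\e>0$, let $\gam_1,\dots,\gam_k$ be paths, and let $t=\e\sum_j\tau(\gam_j)$. Then, for every $x\in V$,
\[
u^\e(x,t)\le u_0\Bigl(x-\e\sum_{j=1}^k\Delta(\gam_j)\Bigr)+\e\sum_{j=1}^kA(\gam_j)+kc\e.
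\]
\end{lem}

\begin{proof}
We use induction on $k$. The case $k=0$ is the initial condition. Let $k\ge1$. By \eqref{eq:round}, we may translate $\gam_k$ by an element of $\Lambda$ so that it ends at a point $y/\e$ with $\|x-y\|\le\e\sqrt d/2$. Dynamic programming and the induction hypothesis give
\begin{align*}
u^\e(y,t)&\le u^\e\bigl(y-\e\Delta(\gam_k),\,t-\e\tau(\gam_k)\bigr)+\e A(\gam_k)\\
&\le u_0\Bigl(y-\e\sum_{j=1}^k\Delta(\gam_j)\Bigr)+\e\sum_{j=1}^kA(\gam_j)+(k-1)c\e.
\end{align*}
Since $u^\e(\cdot,t)$ and $u_0$ are $R$-Lipschitz, replacing $y$ by $x$ changes each side by at most $c\e/2$.
\end{proof}

\subsection{Doubling}

\begin{prop}\label{prop:double}
For every $\e>0$, we have $u^\e\le u^{2\e}+2c\e$ on $V\times[0,\infty)$.
\end{prop}

\begin{proof}
Let $\gam\in\Gamma^{2\e}(x,t)$. Lemma~\ref{lem:pieces} with $\gam_1=\gam_2=\gam$ gives
\[
u^\e(x,t)\le u_0(x-2\e\Delta(\gam))+2\e A(\gam)+2c\e.
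\]
Take the infimum over $\gam$.
\end{proof}

\subsection{Halving}

\begin{prop}\label{prop:half}
For every $\e>0$, we have $u^{2\e}\le u^\e+(d+2)c\e$ on $V\times[0,\infty)$.
\end{prop}

\begin{proof}
Let $\gam\in\Gamma^\e(x,t)$. Lemma~\ref{lem:cut}, applied to $\xi(s):=(\mm(\gam(s)),s)\in\R^{d+1}$, cuts $\gam$ into arcs $\gam_1,\dots,\gam_{d+2}$ such that, for both $J=J_+$ and $J=J_-$,
\[
2\e\sum_{j\in J}\tau(\gam_j)=t,\qquad
2\sum_{j\in J}\mm(\Delta(\gam_j))=\mm(\Delta(\gam)).
\]
Apply Lemma~\ref{lem:pieces} at scale $2\e$ to the arcs indexed by $J$. By (I1), it reads
\[
u^{2\e}(x,t)\le u_0(x-\e\Delta(\gam))+2\e\sum_{j\in J}A(\gam_j)+2|J|c\e.
\]
The average of the inequalities for $J_+$ and $J_-$ is
\[
u^{2\e}(x,t)\le u_0(x-\e\Delta(\gam))+\e A(\gam)+(d+2)c\e.
\]
Take the infimum over $\gam$.
\end{proof}

\section{The limit and the effective equation}\label{sec:4}

The following qualitative statement is covered, as far as we need it, by \cite[Theorem~1.1]{Park1}. We give a direct proof so as not to rely on any earlier convergence result. As in \cite{LPV}, the limit equation is read off from linear initial data.

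\begin{prop}\label{prop:limit}
Fix $\e>0$ and let $\e_n:=2^{-n}\e$. Then $u^{\e_n}(x,t)\to\widetilde u(\mm(x),t)$ for all $x\in V$ and $t\ge0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} By Propositions~\ref{prop:double} and~\ref{prop:half}, $u^{\e_n}$ converges uniformly. The limit $u$ is Lipschitz, and $u(\cdot,0)=u_0$. Applying Lemma~\ref{lem:pieces} to a single path in $\Gamma^{\e_n}(y,t)$, using (I1), and taking the infimum, we get
\[
u^{\e_n}(x,t)\le u^{\e_n}(y,t)+K|\mm(x)-\mm(y)|+c\e_n.
\]
Hence $u(x,t)=U(\mm(x),t)$, where $U(\cdot,t)$ is $K$-Lipschitz.

\smallskip
\noindent\textbf{Step 2.} For $p\in\R^d$ with $|p|\le K$, let $\ell_p(x):=p\cdot\mm(x)$. By Lemma~\ref{lem:control} and \eqref{eq:cell}, both $S^{\e_n}_t\ell_p-\ell_p$ and $\e_nv_p(x/\e_n)-t\overline H(p)$ solve
\[
w_t+H(x/\e_n,p\chi_I+Dw)=0.
\]
The corrector $v_p$ is bounded by \eqref{eq:round}, so both are bounded and Lipschitz on each $V\times[0,T]$. Since $H(\cdot,p\chi_I+\cdot)$ satisfies (H1)--(H4), well-posedness yields
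\begin{equation}\label{eq:linear}
\bigl|S^{\e_n}_t\ell_p-\ell_p+t\overline H(p)\bigr|\le2\e_n\|v_p\|_{L^\infty}.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} Let a test function $\phi$ touch $U$ from above at $(q,t)$, with $t>0$. Put $x:=q\chi_I$, $p:=D\phi(q,t)$, and $\alpha:=\phi_t(q,t)$. Then $|p|\le K$ and, as $h\downarrow0$,
\[
u(\cdot,t-h)\le u(x,t)-\alpha h+\ell_p-\ell_p(x)+o(h)
\quad\text{on }\overline B(x,Nh).
\]
Apply $S^{\e_n}_h$ to both sides at $x$, using \eqref{eq:mono}, and let $n\to\infty$ with $h$ fixed. The left side differs from $S^{\e_n}_h[u^{\e_n}(\cdot,t-h)](x)=u^{\e_n}(x,t)$ by at most $\|u^{\e_n}-u\|_{L^\infty}$, so it tends to $u(x,t)$. By \eqref{eq:linear}, we obtain $0\le-h(\alpha+\overline H(p))+o(h)$, and so $\alpha+\overline H(p)\le0$. If $\phi$ touches from below, the same argument gives $\alpha+\overline H(p)\ge0$. Thus $U$ solves $(\overline{\mathrm{CP}})$, and $U=\widetilde u$.
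\end{proof}

\section{Conclusion: the optimal convergence rate}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\e_n=2^{-n}\e$. By Propositions~\ref{prop:double} and~\ref{prop:half},
\[
-2c\e_n\le u^{\e_{n-1}}-u^{\e_n}\le(d+2)c\e_n\qquad\text{for }n\ge1.
\]
Summing over $n$ and using Proposition~\ref{prop:limit}, we find that
\[
-2R\sqrt d\,\e\le u^\e(x,t)-\widetilde u(\mm(x),t)\le(d+2)R\sqrt d\,\e
\]
on $V\times[0,\infty)$. The constant $R$ depends only on $H$ and $\|Du_0\|_{L^\infty(V)}$.
\end{proof}

\begin{rem}
From (I2) we used only that $u_0$ is bounded and Lipschitz, and (H2) entered only through the quoted background facts. The proof is unchanged if $V=\R^d$, $\Lambda=\Z^d$, and $\mm$ is the identity. It therefore also gives the theorem of Tran and Yu \cite{TY} for Hamiltonians satisfying (H3).
\end{rem}

\subsection{Optimality of the convergence rate}
Sharpness was shown in \cite{MTY} in finite dimensions and in \cite{Park2} in the present setting. In the following example the solution is explicit.

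\begin{ex}
Let $\rho(x):=\operatorname{dist}(x,\Lambda)$, $H(x,p):=\|p\|-\rho(x)$, and $u_0\equiv0$. Then
\[
\sup_{x\in V,\ t\ge0}|u^\e(x,t)-\widetilde u(\mm(x),t)|=\frac{d\,\e}{8}.
\]
\end{ex}

\begin{proof}
The function $\rho$ is bounded, $1$-Lipschitz, and invariant under $\Lambda$ and $\mathcal G$, so (H1)--(H5) hold. We may take $\nu=N=1$, and then $L(x,v)=\rho(x)$ for $\|v\|\le1$. A path $\gam:[-t/\e,0]\to V$ ending at $x/\e$ satisfies $\rho(\gam(-s))\ge(\rho(x/\e)-s)_+$. Equality holds for the path that, traced backward, moves at unit speed toward a nearest point of $\Lambda$ and stops on reaching it. Hence
\[
u^\e(x,t)=\e\int_0^{t/\e}(\rho(x/\e)-s)_+\,ds.
\]
The maximum of $\rho$ is $\sqrt d/2$, attained at $(\frac12,\dots,\frac12)\chi_I$. Thus $u^\e\ge0$ and $\sup u^\e=d\e/8$. Letting $\e\to0$ shows that $\widetilde u\equiv0$.
\end{proof}

\end{document}
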